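\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\square$\medskip}

\begin{document}
\title{Four-dimensional Osserman metrics of neutral signature:
local form and compact classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Four-dimensional Osserman metrics are described around every point at which the Jacobi
operators are not diagonalizable, and compact Jordan-Osserman four-manifolds of nonconstant
curvature are classified up to finite covers. They form two explicit families of plane waves
on torus bundles, one geodesically complete and the other incomplete.
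\end{abstract}

\begin{enumerate}
\item[] {\underline{\bf 2020 M. S. C.:}} 53C50, 53B30, 53C12
\item[] {\underline{\bf Key words:}}
Jacobi operator, Jordan-Osserman metric, Walker metric, self-dual Einstein metric, plane wave.
\end{enumerate}

\section{Introduction}

The Jacobi operators $R_X$ of a pseudo-Riemannian manifold $(M,g)$ determine its curvature,
and one may ask how much of the geometry is fixed by their spectrum. The metric is
\emph{Osserman} if the eigenvalues of $R_X$ are constant on the bundles of unit spacelike and
unit timelike vectors, and \emph{Jordan-Osserman} if the Jordan normal form is constant there.
In dimension four the Riemannian and Lorentzian cases are settled (see \cite{GKV}), so we only
consider signature $(++--)$. Then $X^\perp$ is Lorentzian, and the restriction of $R_X$ to it
is of one of four types \cite{BBR}:
\begin{itemize}
\item[(\emph{Ia}):] it is diagonalizable;
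\item[(\emph{Ib}):] it has a non-real eigenvalue;
\item[(\emph{II}):] its minimal polynomial has a double root;
\item[(\emph{III}):] its minimal polynomial has a triple root.
\end{itemize}

D\'{\i}az-Ramos, Garc\'{\i}a-R\'{\i}o and V\'azquez-Lorenzo \cite{DGV} found the local form of
Type II Jordan-Osserman metrics with two distinct eigenvalues. These are Walker metrics, that
is, they carry a parallel field of null planes. The main theorem of \cite{DGV} also asserts,
on the basis of \cite[Corollary 8.3]{BBR}, that every other Type II metric has nilpotent Jacobi
operators, but a single nonzero eigenvalue can in fact occur (Remark \ref{re:examples}).
Non-Walker Osserman metrics were obtained by Chudecki and Przanowski \cite{CP} from the
hyperheavenly formalism. Derdzinski \cite{De1} described those of Type III for which a certain
$1$-form, whose vanishing is the Walker condition, has no zeros.

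Less is known globally. Derdzinski \cite{De2} proved that a Type III Walker manifold is never
compact, and left the non-Walker case open. Brozos-V\'azquez, Garc\'{\i}a-R\'{\i}o, Gilkey and
V\'azquez-Lorenzo \cite{BGGV} showed that a compact Jordan-Osserman manifold has constant
curvature or is Ricci flat. Their Theorem 1 also excludes Type III, but does so by quoting
\cite{De2}, which covers only Walker metrics. Their non-flat examples on the torus are Osserman
but not Jordan-Osserman.

For $v,w\in\R^2$ put $[v,w]=v^1w^2-v^2w^1$, and define $v\odot w\in\mathfrak{sl}(2,\R)$ by
$(v\odot w)z=[v,z]w+[w,z]v$. Both operations extend to vector-valued forms, which are
multiplied symmetrically in formulas for metrics and by $\wedge$ elsewhere. The scalar
curvature is denoted by $\tau$. We prove the following

\bigskip
\noindent{\bf Main Theorem}
{\it Let $(M,g)$ be a connected Osserman manifold of signature $(++--)$, and put $k=\tau/24$.

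\smallskip
\noindent{\rm(i)} Around any point where the Jacobi operators are not diagonalizable, either
$g$ is one of the Walker metrics of {\rm\cite{DGV}}, with eigenvalues
$\frac{\tau}{6},\frac{\tau}{24},\frac{\tau}{24}$ on $X^\perp$, or it is given on an open subset
of $\Sigma\times\R^2$, with $\Sigma$ a surface and $y\in\R^2$, by
\begin{equation}\label{local}
g=2\,\big[\,p+\beta y,\ q+dy+(\omega-\alpha)y+k[p,y]y\,\big].
\end{equation}
Here $p,q$ are $\R^2$-valued, $\omega$ is $\mathfrak{sl}(2,\R)$-valued and $\alpha,\beta$ are
real-valued $1$-forms on $\Sigma$, with $p^1\wedge p^2\neq0$ and
\begin{equation}\label{surface}
\begin{array}{c}
dp+(\alpha+\omega)\wedge p+\beta\wedge q=0,\qquad
d\omega+\omega\wedge\omega+k\,p\odot q=0,\\[0.06in]
d\beta+2\alpha\wedge\beta+2k\,p^1\wedge p^2=0 .
\end{array}
\end{equation}
Conversely, all these metrics are Osserman.

\smallskip
\noindent{\rm(ii)} If $M$ is compact, Jordan-Osserman and not of constant curvature, then a
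finite cover of $M$ is isometric to $\Gamma\backslash(I\times\R^3)$. The group $\Gamma$ is
generated by a map $\delta$ and a lattice of translations of $\R^3$ normalized by $\delta$. In
coordinates $(w,t_1,t_2,t_3)$, for some positive $\kappa\ne1$ and some function $f(w)$, one of
the following holds, where $\delta$ is given up to a translation of $\R^3$:
\begin{itemize}
\item[\rm(A)] $I=\R$, $\ \delta=(w+1,\kappa t_1,\kappa^{-1}t_2,t_3)$,
$\ f(w+1)=\kappa^{-2}f(w)$, $f''$ has no zeros, and
$$g=2\,dw\,dt_3+2\,dt_1dt_2+f\,dt_1^2 ;$$
\item[\rm(B)] $I=(0,\infty)$, $\ \delta=(\kappa w,\kappa t_1,t_2,\kappa^{-1}t_3)$,
$\ f(\kappa w)=\kappa^{-1}f(w)$, $ff'''$ has no zeros, and
$$g=2\,dw\,dt_3+2f\,(dt_1+w\,dt_2)\,dt_2-f'\,(dt_1+w\,dt_2)^2 .$$
\end{itemize}
Conversely, all these quotients are compact Ricci flat Jordan-Osserman manifolds of Type II.
Those in {\rm(A)} are geodesically complete and those in {\rm(B)} are not.}
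\bigskip

A suitable lattice exists exactly when $\kappa+\kappa^{-1}$ is an integer, and one may take
$f=\kappa^{-2w}$ in (A) and $f=1/w$ in (B).

Part (ii) is the principal result. In particular it shows that no compact Type III manifold
exists, which answers the question of \cite{De2}. Part (i) is a uniform version of the known
local descriptions. What it adds is validity at every point, including those where the Jordan
type changes and those where the Walker and non-Walker regimes meet. The system
(\ref{surface}) reduces to one Riccati equation (Remark \ref{re:solve}).

We rely on three known results.

\medskip
\noindent{\bf Fact A.} \cite{ABBR}, \cite{GKV}
A four-dimensional metric is pointwise Osserman if and only if it is Einstein and $W^-=0$ for a
suitable orientation. In that case $R_X-\frac{\tau}{12}\mathrm{Id}$ on $X^\perp$, for $X$ unit
spacelike, is conjugate to $\frac12W^+$.

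\medskip
\noindent{\bf Fact B.} \cite{BBR}
There are no Osserman metrics of Type Ib. Jordan-Osserman metrics of Type Ia are locally real,
complex or paracomplex space forms.

\medskip
\noindent{\bf Fact C.} \cite[\S3.1]{BGGV}
A compact complex space form of signature $(++--)$ is flat. (The argument rests on \cite{Pe}
and does not use simple connectivity.)
\medskip

Part (i) is proved in \S2. In \S3 we show that a compact Jordan-Osserman manifold of
nonconstant curvature is a Ricci flat Walker manifold of Type II. These manifolds are
classified in \S4, which completes the proof.

\section{Self-dual Einstein metrics and null planes}

\subsection{The structure equations}

Given a field $\V$ of null planes, write locally $g=2[p,q]$, where $p,q$ are $\R^2$-valued
$1$-forms and $\V=\ker p$. Orient $M$ so that
$$
\Omega_0=p^1\wedge p^2,\qquad \Omega_1=p^1\wedge q^2-p^2\wedge q^1,\qquad
\Omega_2=q^1\wedge q^2
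$$
are self-dual. Then $\vol=\Omega_0\wedge\Omega_2=-\frac12\Omega_1\wedge\Omega_1$, the other
products vanish, and for $c\in\R^2$
\begin{equation}\label{wedge}
[p,c]\wedge\Omega_1=-[q,c]\wedge\Omega_0,\qquad [q,c]\wedge\Omega_1=-[p,c]\wedge\Omega_2 .
\end{equation}
The Levi-Civita connection consists of the unique $1$-forms $\alpha,\beta,\gamma$ (named as in
\cite{De1}) and the unique $\mathfrak{sl}(2,\R)$-valued $1$-form $\omega$ such that
\begin{equation}\label{first}
dp=-(\alpha+\omega)\wedge p-\beta\wedge q,\qquad dq=-\gamma\wedge p+(\alpha-\omega)\wedge q .
\end{equation}
Thus $\V$ is parallel if and only if $\beta=0$. Moreover
\begin{equation}\label{dOmega}
\begin{array}{c}
d\Omega_0=-2\alpha\wedge\Omega_0-\beta\wedge\Omega_1,\qquad
d\Omega_1=-2\gamma\wedge\Omega_0-2\beta\wedge\Omega_2,\\[0.05in]
d\Omega_2=2\alpha\wedge\Omega_2-\gamma\wedge\Omega_1 .
\end{array}
\end{equation}
A change of coframe $(p,q)\mapsto(hp,(q+sp)/h)$, with functions $h>0$ and $s$, fixes $\omega$
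and gives
\begin{equation}\label{gauge}
\alpha\mapsto\alpha-s\beta-\frac{dh}{h},\qquad \beta\mapsto h^2\beta,\qquad
\gamma\mapsto \frac{\gamma+2s\alpha-s^2\beta-ds}{h^2}.
\end{equation}

By the standard decomposition of the curvature, $g$ is Einstein with $W^-=0$ and $\tau=24k$ if
and only if $d\omega+\omega\wedge\omega=-k\,p\odot q$. In that case
\begin{equation}\label{curv}
\begin{array}{lcl}
F_\beta=d\beta+2\alpha\wedge\beta&=&(\psi_2-2k)\Omega_0+\psi_1\Omega_1+\psi_0\Omega_2,\\[0.04in]
F_\alpha=d\alpha+\beta\wedge\gamma&=&\psi_3\Omega_0+(\psi_2+k)\Omega_1+\psi_1\Omega_2,\\[0.04in]
F_\gamma=d\gamma-2\alpha\wedge\gamma&=&-\psi_4\Omega_0-\psi_3\Omega_1+(2k-\psi_2)\Omega_2 ,
\end{array}
\end{equation}
where the $\psi_i$ are the components of $W^+$, viewed as a quartic on the projective line of
self-dual null planes. The plane $\V$ is a root of multiplicity at least $m$ when
$\psi_0=\dots=\psi_{m-1}=0$, and $W^+$ is nilpotent exactly when there is a root of
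multiplicity at least three.

Suppose that $\psi_0=\psi_1=\psi_2=0$. The type is III where $\psi_3\ne0$, and II where
$\psi_3=0\ne\psi_4$. The change of coframe above gives
\begin{equation}\label{psigauge}
\psi_3\mapsto h^{-2}\psi_3,\qquad \psi_4\mapsto h^{-4}(\psi_4-4s\psi_3).
\end{equation}
Putting $\vartheta=d\psi_3-2\psi_3\alpha-\psi_4\beta$, the second Bianchi identity reads
\begin{equation}\label{bianchi}
\begin{array}{c}
\psi_3\,\beta\wedge\Omega_0=0,\qquad \vartheta\wedge\Omega_0=2\psi_3\,\beta\wedge\Omega_1,\\[0.05in]
(d\psi_4-4\psi_4\alpha-4\psi_3\gamma)\wedge\Omega_0+\vartheta\wedge\Omega_1
=2\psi_3\,\beta\wedge\Omega_2 .
\end{array}
\end{equation}
If $W^+$ has no zeros, then $\beta\wedge\Omega_0=0$. Indeed, this follows from the first
equation where $\psi_3\neq0$, from the second in the interior of $\{\psi_3=0\}$, and elsewhere
by continuity. Hence $\V$ is parallel along itself, so it is tangent to a totally geodesic
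foliation.

\subsection{Explicit form of the metrics}

\begin{theorem}\label{th:local}
Part {\rm(i)} of the Main Theorem holds.
\end{theorem}

\begin{pf}
By Facts A and B, at the given point $W^+$ is either nonzero and nilpotent, or of Type II with
two distinct eigenvalues. Its eigenvalues are constant, so the same alternative holds nearby.

In the second case the double root of the quartic is a smooth field $\V$, with
$\psi_0=\psi_1=0$ and $\psi_2$ a nonzero constant. A change of coframe makes $\psi_3=0$, and
the Bianchi identity $dF_\beta+2\alpha\wedge F_\beta-2\beta\wedge F_\alpha=0$ becomes
$3\psi_2\,\beta\wedge\Omega_1=0$. So $\beta=0$, and the description of self-dual Einstein Walker
metrics in \cite[\S3]{DGV} applies. We now treat the first case.

\medskip
\noindent\emph{The first step: $\V$ is smooth.}
In a suitable smooth affine coordinate $t$ on the projective line, the quartic is a nonzero
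multiple of
$$(t-r)^3(t+3r)=t^4-6r^2t^2+8r^3t-3r^4 .$$
Thus $r^2$ and $r^3$ are smooth, and by a theorem of Joris \cite{Jo} this implies that $r$ is
smooth. So the multiple root is a smooth field $\V$, even where the type changes.

\medskip
\noindent\emph{The second step: integration along the leaves.}
Take a surface $\Sigma$ transverse to $\V$ and a coframe $(p,q)$ along it. Let $y=(y^1,y^2)$ be
the normal coordinates on the leaves determined by $q$, and extend the coframe by parallel
transport along the radial geodesics. The field $E=y^1\partial_{y^1}+y^2\partial_{y^2}$
satisfies $q(E)=y$ and is annihilated by $p,\alpha,\beta,\gamma,\omega$. By Cartan's formula,
$$
\begin{array}{c}
\mathcal L_E\beta=0,\qquad \mathcal L_Ep=\beta y,\qquad \mathcal L_E\alpha=-k[p,y],\\[0.05in]
\mathcal L_E\omega=k\,p\odot y,\qquad \mathcal L_Eq=dy+(\omega-\alpha)y .
\end{array}
$$
These equations can be integrated in turn. Let $p,q,\alpha,\beta,\omega$ now stand for the
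pull-backs to $\Sigma$, which satisfy (\ref{surface}), and mark the forms on $M$ with hats.
Then $\hat\beta=\beta$ and
\begin{equation}\label{hats}
\begin{array}{ll}
\hat p=p+\beta y,\qquad&\hat q=q+dy+(\omega-\alpha)y+k[p,y]y,\\[0.05in]
\hat\alpha=\alpha-k[p,y],\qquad&\hat\omega=\omega+k\,p\odot y+\frac k2\,\beta\,y\odot y .
\end{array}
\end{equation}
This proves (\ref{local}).

\medskip
\noindent\emph{The third step: the converse.}
Define the hatted forms by (\ref{hats}), on the set where $\hat p^1\wedge\hat p^2\neq0$. Let
$e_1,e_2,e_3$ be the left-hand sides in (\ref{surface}), and $\hat e_i$ the same expressions in
the hatted forms. Expand in powers of $y$ and use
$$
[p,y]\wedge p=\Omega_0\,y,\qquad (p\odot y)\wedge p=3\Omega_0\,y,\qquad
(p\odot y)\wedge(p\odot y)=2\Omega_0\,y\odot y .
$$
This gives
$$
\hat e_1=e_1+e_3y,\qquad \hat e_2=e_2+k\,e_1\odot y+\tfrac k2\,e_3\,y\odot y,\qquad
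\hat e_3=e_3 ,
$$
so all the $\hat e_i$ vanish. The terms of $d\hat q+(\hat\omega-\hat\alpha)\wedge\hat q$ that
contain $dy$ add up to $k\,\hat p\wedge[y,dy]$, and the others are multiples of
$\hat p^1\wedge\hat p^2$. Hence the whole expression equals $-\hat\gamma\wedge\hat p$ for some
$1$-form $\hat\gamma$, and (\ref{first}) holds. Now $\hat e_2=0$ says that $g$ is self-dual and
Einstein, and $\hat e_3=0$ says that $\psi_0=\psi_1=\psi_2=0$. By Fact A the metric is
Osserman, with the single eigenvalue $\tau/12$.
\end{pf}

\begin{remark}\label{re:solve}\rm
No genericity is needed to solve (\ref{surface}). If $k\neq0$, choose $p$ and $\omega$ freely.
The second equation then determines $q$ algebraically, up to a multiple of $p$. If $k=0$, take
$\omega=0$ and choose $p,q$ freely. In both cases the first equation gives $\alpha$ as an
affine function of $\beta=\beta_1dx_1+\beta_2dx_2$. The third is then a Riccati equation for
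$\beta_2$ in the variable $x_1$, with $\beta_1$ arbitrary.
\end{remark}

\begin{remark}\label{re:examples}\rm
Take $\omega=q=0$ and a coframe $p$ with $dp=-\alpha\wedge p$ and $d\alpha\ne0$. The metric is
of Type III near $y=0$, and for every $k$ one can choose $\beta$ to vanish at a given point
without vanishing identically near it. Such points are covered by neither \cite{DGV} nor
\cite{De1}.

For a Type II metric with a single nonzero eigenvalue, let $\varphi=x_2+x_4$ and
$$
g_0=2\,dx_1dx_3+2\,dx_2dx_4+(3x_2x_4^2+x_4^3)\,dx_3^2 .
$$
By the curvature formulas of \cite[\S2]{DGV}, $g_0$ has $W^-=0$, its $W^+$ has rank one where
$\varphi\neq0$, and its Ricci tensor is
$-6x_4\,dx_3^2=-2\varphi^{-1}\operatorname{Hess}\varphi$. So $\varphi^{-2}g_0$ is self-dual and
Einstein, with $\tau=-24$ and $W^+$ two-step nilpotent.
\end{remark}

\section{Compact Jordan-Osserman manifolds are Walker}

From now on $(M,g)$ is a compact connected Jordan-Osserman manifold of nonconstant curvature,
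and we pass to finite covers when convenient.

\begin{theorem}\label{th:walker}
The metric $g$ is Ricci flat and of Type II, and the null plane field determined by $W^+$ is
parallel.
\end{theorem}

The proof occupies the rest of this section.

\subsection{A global normalization}

By Facts B and C, $M$ is a paracomplex space form or is of Type II or III. In each case there
is, on a finite cover, an oriented null plane field $\V$ with $\psi_0=\psi_1=0$. Choose a null
complement of $\V$ and an area form $[\cdot,\cdot]$ on $\mathcal S=TM/\V$. Then $p,q$ are global
$\mathcal S$-valued forms, $\omega$ is a connection $D$ on $\mathcal S$, and
$\alpha,\beta,\gamma$ are global $1$-forms. Therefore the Chern-Weil form
$$F_\alpha\wedge F_\alpha+F_\beta\wedge F_\gamma=-3(\psi_2^2+2k^2)\,\vol$$
is exact, and $\psi_2=k=0$. (This is in essence the argument of \cite{BGGV}.) Thus $g$ is Ricci
flat, $W^+$ is nilpotent and $D$ is flat.

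Using (\ref{psigauge}) we arrange that $\psi_4=\varepsilon$ in Type II, and that
$\psi_3=\varepsilon$, $\psi_4=0$ in Type III, where $\varepsilon=\pm1$. By (\ref{bianchi}) and
(\ref{wedge}) there are sections $a,b,c$ of $\mathcal S$ such that
\begin{equation}\label{abc}
\beta=[p,b],\qquad \alpha=[p,a]+j[q,b],\qquad\mbox{and in Type III}\quad
\gamma=[p,c]+\tfrac12[q,a].
\end{equation}
Here $j=\frac14$ in Type II and $j=1$ in Type III.

For a section $e$ of $\mathcal S$, let $e^h$ and $e^v$ be the vector fields on which $(p,q)$
takes the values $(e,0)$ and $(0,e)$. Put $H=b^h$, $Z=\{b=0\}$ and $U=M\setminus Z$. Since $H$
vanishes exactly on $Z$, its flow is complete on $U$. Since $d\beta=-2\alpha\wedge\beta$, we have
$\mathcal L_Y\beta=-2\alpha(Y)\beta$ for $Y$ tangent to $\V$, so $Z$ is a union of leaves.

\subsection{Coordinates on $U$}

Work near a point of $U$, in a $D$-parallel frame of $\mathcal S$. Because
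$d\beta=-2\alpha\wedge\beta$, formula (\ref{gauge}) provides a coframe $(\bar p,\bar q)$ with
$\bar\beta=du$ and $\bar\alpha=0$. Writing $p=h\bar p$ and $q=(\bar q+s\bar p)/h$, we have
\begin{equation}\label{rel}
\alpha=-\frac{dh}{h}-s\,du,\qquad \beta=h^2du,\qquad \gamma=\frac{\bar\gamma-ds-s^2du}{h^2}.
\end{equation}
Let $v$ be a second first integral of $\V$ and write $\bar p=n\,dv+z\,du$, where $n,z$ are
$\R^2$-valued and $\varphi=[z,n]\neq0$. The equation $d\bar p=-du\wedge\bar q$ gives $n=n(u,v)$
and $\bar q=dz-n_u\,dv+m\,du$ for some $m$. So $(u,v,z)$ are coordinates. Next,
$du\wedge\bar\gamma=\bar\psi_3\bar\Omega_0$ shows that $\bar\gamma$ is a combination of $du$ and
$dv$, and then $d\bar q=-\bar\gamma\wedge\bar p$ gives $m=m(u,v)$. Finally,
$$
b=\frac{h\,n}{\varphi},\qquad
H=\frac1\varphi\big(\partial_v+(n_u-sn)\cdot\partial_z\big),\qquad h=h_0(u,v)\,|\varphi|^{-j}.
$$
The last formula holds because $\alpha=j\,d\varphi/\varphi$ on $\V$, by (\ref{abc}).

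\begin{lemma}\label{le:max}
Let $T$ be a smooth function on $M$ that vanishes on $Z$. Suppose that, for some $r\ne0$, it
has the form $T_0(u,v)|\varphi|^r$ in each of these charts. Then $T=0$.
\end{lemma}

\begin{pf}
A positive maximum of $|T|$ would be attained in $U$. There $dT=rT\,d\varphi/\varphi$ on $\V$,
which is not zero.
\end{pf}

Applied to $[b,D_Hb]=h^2\varphi^{-3}[n,n_v]$, the lemma gives $[n,n_v]=0$. After a change of
$v$ we have $n=n(u)$. Then $[b,Db]=Q\beta$, where $Q=[n,n']\varphi^{-2}$ is a function on all of
$U$. From $H\varphi=-[n,n']/\varphi$ we get
\begin{equation}\label{riccati}
HQ=2Q^2 .
\end{equation}
The orbits of $H$ in $U$ are complete, so $Q=0$. Hence $n$ has constant direction, and we may
take $n=(0,1)$ and $z=(\varphi,t)$. With $m=(K,L)$,
\begin{equation}\label{reduced}
\begin{array}{c}
\bar p=(\varphi\,du,\ dv+t\,du),\qquad \bar q=(d\varphi+K\,du,\ dt+L\,du),\\[0.06in]
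\bar\gamma=L_v\,du-K_v\,\bar p^2/\varphi,\qquad \bar\psi_3=-K_v/\varphi^2,\\[0.06in]
H=\varphi^{-1}(\partial_v-s\partial_t),\qquad [q,b]=d\varphi/\varphi+(K/\varphi+s)\,du .
\end{array}
\end{equation}
A second application of Lemma \ref{le:max}, to
$\alpha(H)=[b,a]=-\varphi^{-1}\partial_v\log h_0$, yields
\begin{equation}\label{h0}
[b,a]=0,\qquad h_0=h_0(u).
\end{equation}

\subsection{In Type II the set $U$ is empty}

Here $K_v=0$, $\bar\gamma=L_v\,du$ and $\varepsilon h^4=\bar\psi_4=L_{vv}/\varphi$. By
(\ref{h0}), $L_{vv}=C(u)$ and $a=\sigma b$ on $U$ for some function $\sigma$.

On $U$, replace $q$ by $q+\frac45\sigma p$. This makes $a=0$, and it replaces $H$ by
$H'=H-\frac45a^v$, where $a^v$ refers to the original coframe. So $H'$ extends smoothly to $M$.
On $Z$ it is tangent to $\V$, so its flow preserves $Z$ and is complete on $U$.

In the new coframe $\alpha=\frac14[q,b]$, which by (\ref{rel}) and (\ref{reduced}) means that
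$$s=-\tfrac15\,(C'/C+K/\varphi).$$
This depends only on $(u,\varphi)$. Therefore $H'=\varphi^{-1}(\partial_v-s\partial_t)$ preserves
the volume $|\varphi\,du\,dv\,d\varphi\,dt|$. By (\ref{rel}), $\gamma=P\beta+P_1[q,b]$ for
functions $P,P_1$ defined on all of $U$, and $P-h^{-4}L_v$ depends only on $(u,\varphi)$. Hence
$$H'P=h^{-4}C/\varphi=\varepsilon .$$
It follows that the disjoint sets $\{i\le P<i+1\}$, $i\in\mathbb Z$, all have the same volume.
As $M$ has finite volume, $U$ is empty.

\subsection{Type III does not occur}

Put $R=\varepsilon\gamma(H)=\varepsilon[b,c]$. This is a smooth function on $M$ that vanishes on
$Z$. By (\ref{wedge}), (\ref{dOmega}), (\ref{curv}) and (\ref{abc}),
\begin{equation}\label{stokes}
d(\alpha\wedge\Omega_2)=(\varepsilon\Omega_0-\beta\wedge\gamma)\wedge\Omega_2
+\alpha\wedge\gamma\wedge\Omega_1=\varepsilon(1-2R)\,\vol .
\end{equation}
So $R$ has mean value $\frac12$. (For $b=0$ this is already a contradiction, and it recovers
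the theorem of \cite{De2}.) We show that $R$ is constant and equal to $0$ or $\frac34$.

On $U$ we have $\varepsilon h^2=-K_v/\varphi^2$, so $K_v=N(u)\ne0$ by (\ref{h0}).
Differentiating $\bar\gamma$ gives
$\bar\psi_4=L_{vv}/\varphi+N'/\varphi^2+NK/\varphi^3$. Since $\psi_4=0$, formula
(\ref{psigauge}) gives
$$
s=\frac{\bar\psi_4}{4\bar\psi_3}=-\frac{\varphi L_{vv}+N'+NK/\varphi}{4N}.
$$
Let $G=\frac34-R$. From $h^2\gamma(H)=-N/\varphi^2-Hs$ we obtain
\begin{equation}\label{G}
\frac{N}{\varphi^2}+Hs=\frac{NR}{\varphi^2},\qquad G=\frac{\varphi^2L_{vvv}}{4N^2}.
\end{equation}
Lemma \ref{le:max} applies to $HG=\varphi L_{vvvv}/(4N^2)$. Thus $HG=0$ and $G=C(u)\varphi^2$
for some function $C$. By (\ref{reduced}),
$$
dG=2G\,[q,b]+\chi\beta,\qquad \chi=h^{-2}\big(C'\varphi^2-2G(K/\varphi+s)\big),
$$
and (\ref{G}) gives $H\chi=2\varepsilon GR$.

The function $dG(c^h)$ is smooth on $M$, hence bounded, and on $U$ it equals
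$-\varepsilon R\chi$. Its derivative along $H$ is $-2GR^2$, which is constant on each orbit of
$H$. Therefore $GR^2=0$ on $U$. So $R$ takes only the values $0$ and $\frac34$ on the connected
manifold $M$, which contradicts (\ref{stokes}). This proves Theorem \ref{th:walker}.

\section{Proof of the Main Theorem}

It remains to prove part (ii). By Theorem \ref{th:walker} we have $\beta=0$ and $k=0$, and
$\alpha$ is closed. Choosing $\alpha=\omega=0$ locally in (\ref{local}) and renaming the
coordinates, we get
\begin{equation}\label{strict}
g=2\,dx_1dy_1+2\,dx_2dy_2+\sum\Phi_{ij}(x_1,x_2)\,dx_idx_j .
\end{equation}
The forms $dx_i$ and the fields $\partial_{y_i}$ are parallel. The curvature is
$\psi\,(dx_1\wedge dx_2)^{\otimes2}$, where $\psi$ has no zeros and is a constant multiple of
$\Phi_{11,22}+\Phi_{22,11}-2\Phi_{12,12}$.

A substitution $y\mapsto y+\xi(x)$ changes $\Phi$ by the symmetrized derivative of the
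$1$-form $\xi$. By the Saint-Venant compatibility condition, any two $\Phi$ with the same
$\psi$ on a simply connected domain are related in this way. The substitution is an isometry
exactly when $\xi$ lies in
$$\K=\operatorname{span}\{dx_1,\ dx_2,\ x_1dx_2-x_2dx_1\}.$$
An affine map with eigenvalues $\mu_1,\mu_2$ acts on $\K$ with eigenvalues
$\mu_1,\mu_2,\mu_1\mu_2$.

On the universal cover $\tilde M$, the coordinates $x=(x_1,x_2)$ extend to a submersion into
$\R^2$. The group $\Gamma=\pi_1(M)$ acts on $\R^2$ by affine maps of positive determinant, and
$\psi\circ\delta=(\det\delta)^{-2}\psi$ for $\delta\in\Gamma$. In the normalization of \S3.1,
$$\Omega_0=\pm|\psi|^{1/2}dx_1\wedge dx_2,\qquad \alpha=-\tfrac14\,d\log|\psi| .$$
\emph{Leaf} means leaf of $\V$ unless stated otherwise, and the \emph{holonomy} of a leaf is
the action of its fundamental group on $\R^2$. Functions that are constant along the leaves,
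and sections of $\mathcal S$ that are parallel along them, are called \emph{basic}. Distances
and areas refer to an auxiliary Riemannian metric on $M$.

\subsection{Restrictions on the fundamental group}

The second part of the next lemma is in the spirit of the radiance obstruction of \cite{GH}.

\begin{lemma}\label{le:obstr}
{\rm(a)} Some $\delta\in\Gamma$ has $\det\delta\neq1$.

\noindent{\rm(b)} There are no affine coordinates in which $\Gamma$ preserves one of the vector
fields $x_1\partial_1+x_2\partial_2$ or $(x_2-\frac12x_1^2)\partial_2$.
\end{lemma}

\begin{pf}
(a) Otherwise $\psi$ is defined on $M$. By (\ref{dOmega}) and (\ref{curv}),
$d(\gamma\wedge\Omega_2)=-\varepsilon\,\vol+4\alpha\wedge\gamma\wedge\Omega_2$. So
$d(|\psi|\,\gamma\wedge\Omega_2)=-\varepsilon|\psi|\,\vol$, contrary to Stokes' theorem.

(b) An invariant field $E$ defines a section of $\mathcal S$. Let $Y$ be its horizontal lift,
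which is null. Then $\nabla Y$ preserves $\V$ and induces the Jacobian matrix $A$ of $E$ on
$TM/\V$. Its restriction $B$ to $\V$ takes values in $Y^\perp\cap\V$, so $\det B=0$. The
divergence theorem and Bochner's formula, with zero Ricci tensor, give
$$
\int_M(\tr A+\tr B)\,\vol=0,\qquad \int_M(\det A+\tr A\,\tr B)\,\vol=0 .
$$
For both fields $\tr A$ and $\det A$ are constant, so $\det A=(\tr A)^2$. But $(\tr A,\det A)$
is $(2,1)$ for the first field and $(1,0)$ for the second.
\end{pf}

The following is a version of the classical argument of Zassenhaus and Auslander. Questions of
the same kind for Lorentzian plane waves are studied in \cite{HKMZ}.

\begin{lemma}\label{le:zass}
Let $\mathcal N$ be a simply connected nilpotent Lie group with an action of $\R$ that commutes
with a contracting automorphism. Let $\Lambda\subset\mathcal N\rtimes\R$ be a discrete subgroup
with dense projection to $\R$. If $\Lambda$ is the fundamental group of a closed aspherical
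$d$-manifold, then the generator of the action has the eigenvalue $0$ on the Lie algebra of
$\mathcal N$ with algebraic multiplicity at least $d-1$.
\end{lemma}

\begin{pf}
Every Lie group has a neighbourhood of the identity whose intersection with any discrete
subgroup lies in a connected nilpotent Lie subgroup \cite[Theorem 8.16]{Ra}. By density,
$\Lambda$ is generated by finitely many elements with arbitrarily small projection to $\R$. A
power of the contraction moves them into such a neighbourhood. So we may assume that $\Lambda$
lies in a closed connected nilpotent subgroup. The dimension of this subgroup is at least $d$,
the cohomological dimension of $\Lambda$.

Its Lie algebra contains an element $X$ with $\R$-component $1$, and lies in the generalized
kernel of $\operatorname{ad}X$. On the Lie algebra of $\mathcal N$, the operator
$\operatorname{ad}X$ has the same eigenvalues as the generator.
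\end{pf}

\subsection{Compact leaves and compact hypersurfaces}

\begin{lemma}\label{le:noleaf}
No compact leaf has finite holonomy.
\end{lemma}

\begin{pf}
Suppose that $L$ is such a leaf. Let $\Lambda\subset\Gamma$ be the image of the kernel of its
holonomy, and put $\hat M=\tilde M/\Lambda$. Both $x$ and $\psi$ descend to $\hat M$. By Reeb
stability, the compact leaves of $\hat M$ fill a nonempty open set. Let $O$ be one of its
components.

Each leaf in $O$ is a torus, namely an orbit of the commuting fields $\partial_{y_i}$. The
translations by its periods are isometries of (\ref{strict}). So the period lattice is spanned
by $\xi(x),\xi'(x)$ for fixed $\xi,\xi'\in\K$. The area of the leaf is comparable to
$|\psi|^{-1/2}|\xi\wedge\xi'|$, which is a continuous function on $\hat M$. Near a boundary
point of $O$ these leaves thus have bounded area, and hence bounded diameter. The leaf through
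that point is then compact as well. Therefore $O=\hat M$.

Consequently all leaves of $M$ are compact with finite holonomy, and the leaf space is a closed
affine $2$-orbifold. It is finitely covered by a closed affine surface, which is a torus
\cite{Be}. So we may assume that $\Gamma$ acts on $\R^2$ through an abelian group. Also, $\K$
now acts on $\tilde M$, and $\Gamma$ normalizes the rank two lattice $\Gamma\cap\K$.

Take $\delta$ with $\det\delta=\kappa\ne1$. If $1$ is not an eigenvalue of $\delta$, then
$\Gamma$ fixes the unique fixed point of $\delta$, contrary to Lemma \ref{le:obstr}(b).
Otherwise $\delta$ has the eigenvalues $1,\kappa,\kappa$ on $\K$, and it cannot preserve a rank
two lattice.
\end{pf}

\begin{lemma}\label{le:spread}
Let $w=x_2$ or $w=x_2-\frac12x_1^2$. Suppose that a component of a level set of $w$ in
$\tilde M$ covers a compact embedded hypersurface $N\subset M$, and that its stabilizer
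$\Lambda$ preserves $w$. Then a finite cover of $M$ fibres over the circle, the fibres being
the images of the level sets of $w$. Moreover $\Gamma$ sends $w$ to affine functions of $w$,
and the fundamental group of a fibre preserves $w$.
\end{lemma}

\begin{pf}
In $\hat M=\tilde M/\Lambda$, the function $w$ is a submersion and $N=N_{s_0}$ is a compact
component of a level set $\{w=s_0\}$. Extend it to a maximal product family of compact
components $N_s\subset\{w=s\}$, $s_0\le s<s_1$, and let $R$ be their union. If $R$ were
relatively compact, the $N_s$ would converge to a compact component of $\{w=s_1\}$ and the
family could be prolonged. So $R$ contains a sequence of points $z_i$ that leaves every compact
set.

\medskip
\noindent\emph{The first step: $R$ has infinite volume.}
As $M$ is compact, each $z_i$ is the centre of a coordinate box for (\ref{strict}), with
diameter at most $1$ and volume bounded below uniformly. We may assume that these boxes are
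disjoint from each other and from $N$. The function $w$ is concave in $x$. Hence, on one half
of each box, $w$ is nonincreasing along the segments issuing from the centre. Such a segment
could leave $R$ only through $N$, so these half boxes lie in $R$.

\medskip
\noindent\emph{The second step: the images of the $N_s$ in $M$ do not cross.}
Suppose that a sheet of $N_s$ and a sheet of $N_{s'}$ pass through the same point of $M$ and
have different germs there. They lie over two different lines, or two different parabolas, in
$\R^2$, and these have finite intersection. So the corresponding component of the fibre product
$N_s\times_MN_{s'}$ is a compact surface covering a leaf. Its holonomy fixes a point of $\R^2$
and preserves $w$ and $w\circ\delta$ for some $\delta\in\Gamma$. For lines, these are
independent affine functions. For parabolas, the orientation-preserving affine maps that fix
$w$ act freely. In both cases this holonomy is trivial, contrary to Lemma \ref{le:noleaf}.

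\medskip
\noindent\emph{The third step.}
The images of the $N_s$, $s>s_0$, therefore foliate an open set $M'\subset M$ by compact
hypersurfaces with finite holonomy. The quotient is a connected $1$-orbifold. If it were
noncompact, $(s_0,s_1)$ would map to it at most two-to-one. Then $R\to M$ would have bounded
multiplicity, contrary to the first step. So the quotient is compact and $M'=M$. On a finite
cover the quotient is a circle.

The lifted foliation of $\tilde M$ is locally the level foliation of some $w\circ\delta$. Two
of these that agree on an open set agree everywhere, so it is the level foliation of $w$. The
last assertions follow, since the fibres have no holonomy.
\end{pf}

\subsection{The metric is a plane wave}

Write $\alpha=[p,a]$ and now let $H=a^h$. The section $a$ is basic, and $H$ projects to a field
tangent to the level curves of $\psi$. The basic function $J=[a,D_Ha]$ is nonzero exactly where
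these curves are regular and have nonzero curvature.

\begin{lemma}\label{le:straight}
The function $J$ vanishes identically.
\end{lemma}

\begin{pf}
Suppose not. On $\{J\ne0\}$ we have the basic frame $(a,D_Ha)$. The leaves there are orbits of
its complete vertical lifts, so they are complete affine surfaces. They have trivial holonomy,
so by Lemma \ref{le:noleaf} they are noncompact.

\medskip
\noindent\emph{Case 1: every smooth basic function on $M$ is constant.}
Then the frame is global, and the flat connection of $\R^2$ has constant coefficients in it.
The affine vector fields preserving the frame thus form a two-dimensional, locally transitive
Lie algebra $\mathfrak g$, which is normalized by $\Gamma$. They preserve $\Omega_0$, so the
traceless ones are those that preserve $\psi$. These form a line, and their orbits are the
level curves of $\psi$.

A traceless affine field with curved orbits moves along central conics or along parabolas. In
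the first case $\Gamma$ fixes the centre. In the second case, in suitable coordinates,
$\mathfrak g$ is spanned by $\partial_1+x_1\partial_2$ and $x_1\partial_1+2x_2\partial_2$, and
its normalizer preserves $(x_2-\frac12x_1^2)\partial_2$. Both cases contradict Lemma
\ref{le:obstr}(b).

\medskip
\noindent\emph{Case 2: there is a nonconstant basic function.}
Then some basic function $f$ has a component $N$ of a regular level set inside $\{J\ne0\}$
(take $f=J$, unless $J$ is constant). On $N$ the leaves are defined by the closed nonsingular
$1$-form $\Omega_0/df$. They are noncompact, hence dense.

The universal cover of a tube of level sets around $N$ is $B\times\R^2$, where $B$ is a simply
connected surface and the metric is of the form (\ref{strict}). In particular
$\tilde N\cong\R^3$. The group $\pi_1(N)$ acts on $B$, preserving $f$ and the frame, with dense
orbits on the level curve below $N$. Automorphisms of a frame act freely. So the closure of
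this action is a one-parameter group $G$ of affine maps, which preserves $\Omega_0$.

The isometries of $B\times\R^2$ lying over $G$ form a group $\K\rtimes\R$, in which $\pi_1(N)$
is discrete and has dense projection. Let $\mu_1,\mu_2$ be the eigenvalues of the linear part
of the generator of $G$. By Lemma \ref{le:zass}, two of the numbers $\mu_1,\mu_2,\mu_1+\mu_2$
vanish. Hence $G$ is unipotent and preserves $\psi$. Its orbits are curved, so in suitable
coordinates it is generated by $\partial_1+x_1\partial_2$.

Now Lemma \ref{le:spread} applies with $w=x_2-\frac12x_1^2$. Modulo the fundamental group of a
fibre, which acts through $G$, the group $\Gamma$ is generated by a map with
$x_1\mapsto\lambda x_1+c_1$ and $w\mapsto\lambda^2w+c_2$. Lemma \ref{le:obstr}(a) gives
$\lambda\neq1$, so a translation of $x_2$ makes $c_2=0$. Then $\Gamma$ preserves $w\,\partial_2$,
contrary to Lemma \ref{le:obstr}(b).
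\end{pf}

\begin{lemma}\label{le:theta}
There is an affine function $w$ of $x$ such that $\psi=\psi(w)$. On a finite cover of $M$ there
is a closed $1$-form $\theta$ without zeros whose lift is a function of $w$ times $dw$.
\end{lemma}

\begin{pf}
The set $U=\{\alpha\neq0\}$ is nonempty by Lemma \ref{le:obstr}(a). There the level curves of
$\psi$ are straight, say $x=x_0(u)+v\,n(u)$ with $\alpha=du$. Put $\varphi=[x_u,n]$ and
$h=|\psi|^{1/4}$. Then $a=n/(h\varphi)$, the field $H$ projects to
$h^{-2}\varphi^{-1}\partial_v$, and $[a,Da]=Q\alpha$ with $Q=[n,n']/(h\varphi)^2$. As in
(\ref{riccati}) we find $HQ=2Q^2$, and so $Q=0$.

Hence the direction of $\alpha$ is parallel on $U$, and locally $\psi$ is a function of one
affine function. It follows that $\nabla\alpha=\chi\,\alpha\otimes\alpha$ and
$d\chi=\chi_1\alpha$, where $\chi$ and $\chi_1$ are constant on the leaves of $\ker\alpha$.
Since $\alpha$ is parallel along these leaves, each of them is the image of a whole component
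of a level set of an affine function on $\tilde M$. In particular, such a leaf is compact if it
has finite three-dimensional area.

Suppose that $\chi$ is constant on some component of $U$. Then $|\nabla\alpha|\le C|\alpha|$
there, so $\alpha$ cannot vanish at a boundary point. Thus $U=M$, and we take $\theta=\alpha$.

Otherwise $\chi$ is nonconstant on every component. The coarea formula, applied to the bounded
function $|d\chi|/(1+|d\chi|)$, shows that $(1+|d\chi|)^{-1}$ is integrable over almost every
level set of $\chi$. Also $|d\chi|=|\chi_1||\alpha|$ is bounded on each leaf of $\ker\alpha$. So
every component of $U$ contains a compact leaf of $\ker\alpha$. Its fundamental group preserves
$\alpha$, and hence the affine function that defines it.

Apply Lemma \ref{le:spread} to one of these leaves, with affine function $w$, and let $\theta$
be the pull-back of the length element of the circle. No other compact leaf of $\ker\alpha$ can
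be transverse to the fibres, since the intersection would contain a compact leaf of $\V$ with
trivial holonomy. Thus $\alpha\wedge dw=0$ on every component of $U$, and $\psi=\psi(w)$.
\end{pf}

Take $x_2=w$ and write $\theta=[p,e]$, with $e$ basic and without zeros. All vector fields on
$M$ are complete, which has three consequences.
\begin{itemize}
\item A field dual to $\theta$ shows that $w$ is a fibration of $\tilde M$ over an open
interval $I$.
\item The field $e^h$ shows that $x_1$ is a fibration of each level set of $w$ over $\R$.
\item The field $e^v$, together with a field $Y$ tangent to $\V$ such that $\Omega_2(e^v,Y)=1$,
shows that the leaves are complete affine planes.
\end{itemize}
So (\ref{strict}) holds globally on $\tilde M=I\times\R^3$. As $\psi=\psi(w)$, we can arrange
that
\begin{equation}\label{wave}
g=2\,dw\,dy+\langle dz,dz\rangle+F(w)\,z_1^2\,dw^2 ,
\end{equation}
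where $z=(x_1,y_1)$, $y=y_2$, $\langle z,z\rangle=2z_1z_2$, and $F$ is a constant multiple of
$\psi$.

\subsection{The two families}

Let $\mathcal J$ be the four-dimensional space of maps $u:I\to\R^2$ with $u_1''=0$ and
$u_2''=Fu_1$. It carries the symplectic form $\langle u,v'\rangle-\langle u',v\rangle$. The
isometries
$$
(w,z,y)\mapsto\big(w,\ z+u,\ y-\langle u',z+\tfrac12u\rangle+r\big),\qquad
u\in\mathcal J,\ r\in\R,
$$
form a five-dimensional Heisenberg group $\mathcal H$, which contains $\K$.

Each $\delta\in\Gamma$ acts on the plane by $w\mapsto\lambda w+c$ and
$z_1\mapsto\kappa z_1+c_1w+c_2$, with $\lambda,\kappa>0$ and
$\lambda^2\kappa^2F(\lambda w+c)=F(w)$. Hence $\delta\in\mathcal H\delta_0$, where $\delta_0$ is
the isometry
$$
\delta_0(w,z_1,z_2,y)=(\lambda w+c,\ \kappa z_1,\ \kappa^{-1}z_2,\ \lambda^{-1}y).
$$
The eigenvalues of $\delta$ on the Lie algebra of $\mathcal H$ are
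\begin{equation}\label{weights}
\frac1\lambda\ \mbox{ on the centre},\qquad
\frac1\kappa,\ \frac1{\kappa\lambda}\ \mbox{ on }\ \mathcal J_0,\qquad
\kappa,\ \frac\kappa\lambda\ \mbox{ on }\ \mathcal J/\mathcal J_0 ,
\end{equation}
where $\mathcal J_0=\{u\in\mathcal J:u_1=0\}$.

\medskip
\noindent\emph{The first step: the periods of $\theta$ are discrete.}
If they are dense, then $\Gamma\subset\mathcal H\rtimes\R$ has dense projection, where $\R$ is a
group of maps $\delta_0$ with $(\lambda,\kappa)=(e^{\mu t},e^{\nu t})$. This group commutes with
the homotheties $(w,rz,r^2y)$, which contract $\mathcal H$ for $r<1$. By Lemma
\ref{le:obstr}(a), $\mu+\nu\ne0$. So at most two of the numbers
$-\mu,\,-\nu,\,-\nu-\mu,\,\nu,\,\nu-\mu$ vanish, whereas Lemma \ref{le:zass} requires three.

\medskip
\noindent\emph{The second step: the fibre group.}
Thus $\Gamma$ is generated by $\Lambda=\Gamma\cap\mathcal H$ and one element $\delta$, which has
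$\lambda\kappa\ne1$. The group $\Lambda$ acts freely, properly and cocompactly on each level set
of $w$. Its Malcev closure $\mathcal N\subset\mathcal H$ is therefore three-dimensional and
simply transitive on each level set. It contains the centre, because $\mathcal J$ has no
three-dimensional isotropic subspace. So $\mathcal N$ corresponds to a plane
$\mathcal E\subset\mathcal J$ for which every evaluation map $\mathcal E\to\R^2$ is bijective.
Since $\delta$ preserves the lattice $\Lambda$, its determinant on $\mathcal E$ is $\lambda$.

Suppose first that $\mathcal E\cap\mathcal J_0\ne0$. This intersection is then a line, and by
(\ref{weights}) the determinant is $1$, $\lambda^{-1}$ or $\lambda^{-2}$. So $\lambda=1$ and
$\kappa\ne1$, and we may take $I=\R$ and $c=1$. The only line of affine functions that is
invariant under a translation consists of the constants. Hence $\mathcal E$ is spanned by
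eigenvectors
$$u=(1,\phi),\qquad u^*=(0,1),$$
with eigenvalues $\kappa$ and $\kappa^{-1}$. Here $\phi''=F$ and
$\phi(w+1)=\kappa^{-2}\phi(w)$. The plane $\mathcal E$ is isotropic.

Suppose next that $\mathcal E\cap\mathcal J_0=0$. The determinant is then $\kappa^2/\lambda$, so
$\lambda=\kappa\neq1$, and we may take $c=0$ and $I=(0,\infty)$. Now $\mathcal E$ is spanned by
eigenvectors
$$u=(1,\phi),\qquad u^*=(w,\phi^*),$$
with eigenvalues $\kappa$ and $1$. Their commutator is central. It is multiplied by $\kappa$,
while the centre is multiplied by $\kappa^{-1}$, so $\mathcal E$ is again isotropic. For
$f=\phi^*-w\phi$ this says that $f'=-2\phi$. Therefore $F=-\frac12f'''$ and
$f(\kappa w)=\kappa^{-1}f(w)$. Moreover $f=\det(u,u^*)$ has no zeros.

\medskip
\noindent\emph{The third step: the final coordinates.}
In both cases $1$ is not an eigenvalue of $\delta_0$ on $\mathcal J/\mathcal E$. After a
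conjugation in $\mathcal H$ we may thus assume that $\delta\in\mathcal N\delta_0$. Define
coordinates $(w,t_1,t_2,t_3)$ by
$$
z=t_1u+t_2u^*,\qquad y=t_3-\tfrac12\langle z,\,t_1u'+t_2{u^*}'\rangle .
$$
Since $\mathcal E$ is isotropic, $\mathcal N$ becomes the group of translations in $t$, and
(\ref{wave}) becomes
$$
g=2\,dw\,dt_3+\langle u\,dt_1+u^*dt_2,\ u\,dt_1+u^*dt_2\rangle .
$$
The map $\delta_0$ multiplies $t_1$ and $t_2$ by the eigenvalues of $u$ and $u^*$, and $t_3$ by
$\lambda^{-1}$. The first case is (A), with $f=2\phi$, and the second is (B).

Conversely, the same change of coordinates turns (A) and (B) into (\ref{wave}), with
$F=\frac12f''$ and $F=-\frac12f'''$ respectively. As $F$ has no zeros, these metrics are Ricci
flat and Jordan-Osserman of Type II. The group $\Gamma$ acts isometrically, freely and
properly, and the quotient is a $3$-torus bundle over the circle. Along a geodesic of
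(\ref{wave}), $w$ is an affine function of the parameter, $z$ solves a linear equation, and $y$
is found by integration. So the metric is complete exactly when $I=\R$. This finishes the proof
of the Main Theorem. \hfill$\square$

\begin{remark}\rm
The choices $f=\kappa^{-2w}$ in (A) and $f=1/w$ in (B) give left-invariant metrics on
$\mathrm{Sol}^3\times\R$. In Lorentzian signature, compact Ricci flat pp-waves are likewise
plane waves, and they are complete \cite{LS}. Family (B) escapes completeness because its
parallel null vector fields exist only on the universal cover. Compare the three-dimensional
compact model in \cite{ABZ}.
\end{remark}

\begin{remark}\rm
The Jordan-Osserman hypothesis cannot be dropped from part (ii), since there are non-flat
Osserman metrics on the $4$-torus \cite{BGGV}. Two questions are not settled here. We do not
know whether a compact Osserman manifold whose Jordan type varies can have points of Type III.
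Nor do we decide whether a compact manifold of signature $(++--)$ can have nonzero constant
curvature.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABBR} D. Alekseevsky, N. Bla\v zi\'c, N. Bokan, Z. Raki\'c,
Self-duality and pointwise Osserman manifolds,
\emph{Arch. Math. (Brno)} {\bf 35} (1999), 193--201.

\bibitem{ABZ} S. Allout, A. Belkacem, A. Zeghib,
On homogeneous 3-dimensional spacetimes: focus on plane waves, arXiv:2210.11439.

\bibitem{Be} J.-P. Benz\'ecri,
Sur les vari\'et\'es localement affines et localement projectives,
\emph{Bull. Soc. Math. France} {\bf 88} (1960), 229--332.

\bibitem{BBR} N. Bla\v zi\'c, N. Bokan, Z. Raki\'c,
Osserman pseudo-Riemannian manifolds of signature $(2,2)$,
\emph{J. Aust. Math. Soc.} {\bf 71} (2001), 367--395.

\bibitem{BGGV} M. Brozos-V\'azquez, E. Garc\'{\i}a-R\'{\i}o, P. Gilkey, R. V\'azquez-Lorenzo,
Compact Osserman manifolds with neutral metric,
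\emph{Results Math.} {\bf 59} (2011); arXiv:1004.1145.

\bibitem{CP} A. Chudecki, M. Przanowski,
From hyperheavenly spaces to Walker and Osserman spaces II,
\emph{Classical Quantum Gravity} {\bf 25} (2008), 235019.

\bibitem{De1} A. Derdzinski,
Non-Walker self-dual neutral Einstein four-manifolds of Petrov type III,
\emph{J. Geom. Anal.} {\bf 19} (2009); arXiv:0809.0855.

\bibitem{De2} A. Derdzinski,
Noncompactness and maximum mobility of type III Ricci-flat self-dual neutral Walker
four-manifolds, \emph{Q. J. Math.} {\bf 62} (2011); arXiv:0905.1930.

\bibitem{DGV} J. C. D\'{\i}az-Ramos, E. Garc\'{\i}a-R\'{\i}o, R. V\'azquez-Lorenzo,
Four-dimensional Osserman metrics with nondiagonalizable Jacobi operators,
\emph{J. Geom. Anal.} {\bf 16} (2006), 39--52.

\bibitem{GKV} E. Garc\'{\i}a-R\'{\i}o, D. N. Kupeli, R. V\'azquez-Lorenzo,
\emph{Osserman manifolds in semi-Riemannian geometry},
Lecture Notes in Math. {\bf 1777}, Springer, 2002.

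\bibitem{GH} W. Goldman, M. Hirsch,
The radiance obstruction and parallel forms on affine manifolds,
\emph{Trans. Amer. Math. Soc.} {\bf 286} (1984), 629--649.

\bibitem{HKMZ} M. Hanounah, I. Kath, L. Mehidi, A. Zeghib,
Topology and dynamics of compact plane waves, arXiv:2309.14955.

\bibitem{Jo} H. Joris,
Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des
immersions, \emph{Arch. Math. (Basel)} {\bf 39} (1982), 269--277.

\bibitem{LS} T. Leistner, D. Schliebner,
Completeness of compact Lorentzian manifolds with abelian holonomy,
\emph{Math. Ann.} {\bf 364} (2016); arXiv:1306.0120.

\bibitem{Pe} J. Petean,
Indefinite K\"ahler-Einstein metrics on compact complex surfaces,
\emph{Comm. Math. Phys.} {\bf 189} (1997), 227--235.

\bibitem{Ra} M. S. Raghunathan,
\emph{Discrete subgroups of Lie groups}, Springer, 1972.

\end{thebibliography}
\end{document}
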